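\documentclass[aps,prl,twocolumn]{revtex4}

\usepackage{amsmath,amssymb,bm}

\newcommand{\bk}{{\bm k}}
\newcommand{\bn}{{\bm n}}
\newcommand{\bx}{{\bm x}}
\newcommand{\by}{{\bm y}}
\newcommand{\bd}{{\bm d}}

\begin{document}

\title{Comment on the $k^{-3}$ tails of Gross-Pitaevskii energy spectra:\\
exact amplitudes for arbitrary vortex tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle
%\section*{Intro}
In a Comment \cite{KB} on the simulations of Yepez {\it et al.} \cite{Yepez09},
Krstulovic and Brachet traced the $k^{-3}$ tail of the incompressible kinetic
energy spectrum of the Gross-Pitaevskii equation (GPE) to the vortex core rather
than to Kelvin waves (see also \cite{LN}). Their argument, which goes back to
Nore {\it et al.} \cite{Nore}, is a power counting for one axisymmetric vortex.
Bradley and Anderson \cite{BA} later computed the prefactor for such vortices in
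2D, and this is still the reference spectrum \cite{review}. The related tail of
the spectrum of $|\psi|$ is studied in \cite{Zhao}.
A turbulent tangle, however, has curved lines, deformed cores and reconnections.
A $k^{-3}$ law has in fact been attributed to strong curvature \cite{Yepez10}, and
Vahala {\it et al.} \cite{Vahala} also observe one in the compressible spectrum,
which vanishes for an axisymmetric vortex.
For general wave functions, the best estimate known to us is that of Hientzsch
{\it et al.} \cite{HSW}. It controls half a derivative of $\sqrt\rho\,v$ in $L^2$,
which is optimal for the full field. A $k^{-3}$ spectrum requires almost one derivative.

In this comment we prove that, for any tangle of nondegenerate vortex lines, the
incompressible, compressible and quantum spectra have $k^{-3}$ tails whose
amplitudes are explicit line integrals [Eqs.~(\ref{eq:Ai})--(\ref{eq:Aq}) and
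(\ref{eq:regular})]. The compressible tail is produced by the ellipticity of the cores.
Furthermore, we show that the incompressible law, in cumulative form, holds for
{\it every} smooth wave function, with no assumption on its zeros
[Eq.~(\ref{eq:general})]. It is thus valid at all times along every smooth solution of the GPE.
Finally, we show that the other two laws fail at a generic reconnection, where they
acquire a factor $\ln k$ whose coefficient we compute [Eq.~(\ref{eq:instant})].

%\section*{Basic definitions}
We consider $C^\infty$ solutions, in the $2\pi$-periodic box, of
\begin{equation}
\partial_t\psi=\frac{ic}{\sqrt2\,\xi}\left[\xi^2\nabla^2\psi+(1-|\psi|^2)\psi\right],
\end{equation}
with sound speed $c$ and coherence length $\xi$. Smoothness is the only property
of these solutions that will be used. Write $\psi=\psi_1+i\psi_2$,
$f=|\psi|=\sqrt\rho$ and $e_1+ie_2=\psi/f$, with $e_1=e_2=0$ where $f=0$.
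Then $\sqrt\rho\,v=\sqrt2\,c\xi\,u$, where
\begin{equation}
u=e_1\nabla\psi_2-e_2\nabla\psi_1,\quad
\nabla f=e_1\nabla\psi_1+e_2\nabla\psi_2 . \label{eq:fields}
\end{equation}
The kinetic and quantum energy densities are $c^2\xi^2|u|^2$ and $c^2\xi^2|\nabla f|^2$.
For a field $w$ with Fourier coefficients
$\hat w(\bk)=\int w\,e^{-i\bk\cdot\bx}d^3x$, the spectrum is \cite{Nore}
\begin{equation}
E(K)=\frac{c^2\xi^2}{(2\pi)^3}\sum_{K\le|\bk|<K+1}|\hat w(\bk)|^2 .
\end{equation}
The cumulative spectrum $T(K)$ is the same sum taken over $|\bk|\ge K$.
The subscripts $i$, $c$ and $q$ refer to the divergence-free part of $u$, to its
gradient part and to $\nabla f$. The $L^2$ norm is written $\|\cdot\|$, and $C$
denotes constants that may change from line to line.

Let $\omega=\nabla\psi_1\times\nabla\psi_2$, and call a zero of $\psi$ regular if
$\omega\neq0$ there. The regular zeros form a set $\Gamma$ of smooth curves
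$\gamma(s)$, tangent to $\omega$ and parametrized by arclength. We define
\begin{align}
A_i&=2\pi c^2\xi^2\int_\Gamma|\omega|\,ds,\label{eq:Ai}\\
A_c&=2\pi c^2\xi^2\int_\Gamma\frac{|\nabla\psi\cdot\nabla\psi|^2}{8|\omega|}\,ds,\label{eq:Ac}\\
A_q&=A_i+3A_c,\label{eq:Aq}
\end{align}
where $\nabla\psi\cdot\nabla\psi$ involves no complex conjugation.

%\section*{Elliptical core}
Consider first the linearization of $\psi$ at a regular zero. Up to a constant
phase, which does not affect Eq.~(\ref{eq:fields}), it reads $ax+iby$ in suitable
orthonormal coordinates of the normal plane. The singular values $a\ge b>0$ describe
the core ellipse \cite{BD00} and satisfy $ab=|\omega|$ and
$a^2-b^2=|\nabla\psi\cdot\nabla\psi|$. For this linear field
$f=(a^2x^2+b^2y^2)^{1/2}$ and $u=(-\frac ab\partial_yf,\frac ba\partial_xf)$.
The 2D Fourier transform of $r$ is $-2\pi k^{-3}$ away from $k=0$. At a unit
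wavevector $\bn$, the transforms $M(\bn)$ of $\nabla f$ and $u$ are therefore
\begin{equation}
\frac{-2\pi i\,(n_x,n_y)}{ab\,Q^{3/2}},\qquad
\frac{-2\pi i\,(-\frac ab n_y,\frac ba n_x)}{ab\,Q^{3/2}},
\end{equation}
with $Q=a^{-2}n_x^2+b^{-2}n_y^2$. We split the second vector into its components
perpendicular and parallel to $\bn$, and denote by $\langle\cdot\rangle$ the average
over the unit vectors normal to the line. The elementary formula
$\langle Q^{-1}\rangle=ab$ and its second derivatives with respect to $a^{-2}$ and $b^{-2}$ give
\begin{equation}
\begin{aligned}
\frac{\langle|M_i|^2\rangle}{4\pi^2}&=\langle Q^{-1}\rangle=ab,\\
\frac{\langle|M_c|^2\rangle}{4\pi^2}&=\frac{(a^2-b^2)^2}{a^4b^4}
\Big\langle\frac{n_x^2n_y^2}{Q^3}\Big\rangle=\frac{(a^2-b^2)^2}{8ab},\\
\frac{\langle|M_q|^2\rangle}{4\pi^2}&=\frac{\langle Q^{-3}\rangle}{a^2b^2}
=ab+\frac{3(a^2-b^2)^2}{8ab}.
\end{aligned}\label{eq:averages}
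\end{equation}

%\section*{$k^{-3}$-scaling of a tangle}
We now show that these local contributions add up along a curved tangle, as they do
in the Porod law of phase ordering \cite{BH}. Let $w$ be $u$ or $\nabla f$, and let
$\zeta$ be a smooth real cutoff such that all zeros of $\psi$ in its support are regular.
We claim that, for $\bk\ne0$,
\begin{equation}
\begin{aligned}
\widehat{\zeta w}(\bk)&=|\bk|^{-2}I(\bk)+\hat R(\bk),\\
I(\bk)&=\int_\Gamma m(s,\bk/|\bk|)\,e^{-i\bk\cdot\gamma(s)}ds ,
\end{aligned}\label{eq:rep}
\end{equation}
where $\sum|\bk|^3|\hat R|^2<\infty$, the function $m$ is smooth and compactly
supported in $s$, and $m=\zeta M$ for $\bn\perp\gamma'(s)$.

By a partition of unity it is enough to treat a small neighborhood of a regular zero,
since $w$ is smooth where $\psi\ne0$. Rotate the axes so that the line is a graph
$\bx_\perp={\bm Y}(z)$ with $|{\bm Y}'|\le1/2$, and let $(r,\varphi)$ be polar
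coordinates for $\by=\bx_\perp-{\bm Y}(z)$. The quotient $\psi/r$ is a smooth
nonvanishing function of $(r,\varphi,z)$ up to $r=0$, so $\zeta w$ is smooth in these
variables. Call $H(\varphi,z)$ its value at $r=0$, and let $\eta(r)$ be a cutoff equal
to $1$ near $0$. The difference $\zeta w-\eta H$ is Lipschitz, with second derivatives
$O(1/r)$. It belongs to $W^{2,p}$ for all $p<2$, hence to $H^{3/2}$, and can be put
in $R$. The transform of $\eta H$ is
\begin{equation}
\int dz\;\widetilde{\eta H}(\bk_\perp,z)\,e^{-i[\bk_\perp\cdot{\bm Y}(z)+k_zz]},
\label{eq:slices}
\end{equation}
where the tilde is the 2D transform in $\by$. If $|\bk_\perp|\le|k_z|$, the derivative
of the phase has modulus at least $|k_z|/2$, and integration by parts shows that
(\ref{eq:slices}) decays faster than any power. If $|\bk_\perp|\ge|k_z|/2$, we may drop
$\eta$ with a rapidly decaying error, because $(1-\eta)H$ is smooth and its
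$\by$-derivatives of order $3$ and higher are integrable. As $\tilde H$ is homogeneous
of degree $-2$, Eq.~(\ref{eq:rep}) holds with
$m\,ds=\vartheta(\bn)\tilde H(\bn_\perp,z)\,dz$. Here $\vartheta$ is smooth, equal to
$1$ for $|\bn_\perp|\ge|n_z|$ and to $0$ for $|\bn_\perp|\le|n_z|/2$.
For $\bn\perp\gamma'$ we have $\vartheta=1$. Moreover, $H$ is $\zeta(\gamma)$ times a
horizontal section of the linearized field, and both this field and
$e^{-i\bn\cdot\bx}$ are invariant along $\gamma'$. Projecting the section on the normal
plane gives $\tilde H\,dz=\zeta M\,ds$, which proves the claim.

The next step is to establish that, for any such smooth $m$,
\begin{equation}
\lim_{K\to\infty}\frac1K\sum_{K\le|\bk|<K+1}|I(\bk)|^2
=4\pi^2\int_\Gamma\langle|m|^2\rangle\,ds. \label{eq:shell}
\end{equation}
This is a sum formula of Kuznecov type \cite{Zelditch}, which we prove directly.
Since the terms are nonnegative, it suffices to treat a window $h(|\bk|-K)$ with
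$h\in C_c^\infty$, the right-hand side being multiplied by $\int h$.
Poisson summation turns the windowed sum into $\iint ds\,ds'\sum_{\bd}{\cal K}$, where
$\bd$ runs over $\gamma(s)-\gamma(s')+2\pi\mathbb Z^3$ and
\begin{equation*}
{\cal K}=\int dk\,k^2h(k-K)\int_{S^2}d\bn\;
m(s,\bn)\cdot\overline{m(s',\bn)}\,e^{-ik\bn\cdot\bd}.
\end{equation*}
A smooth cutoff in $s-s'$ isolates the short chords joining neighboring points of the
same arc. For these, $\bd=\sigma{\bm t}$, with $\sigma$ the signed chord length and
${\bm t}$ a unit vector that is smooth in $(s,s')$. Take $\sigma$, $\nu=\bn\cdot{\bm t}$
and the azimuth of $\bn$ as variables. The integral over $s'$ and $\bn$ becomes
$\int_{-1}^1d\nu\int d\sigma\,F(\sigma,\nu)e^{-ik\sigma\nu}$, where $F$ is smooth,
compactly supported in $\sigma$, and $F(0,0)=2\pi\langle|m|^2\rangle$.
Rescaling $\nu$ by $k$ and using Fourier inversion, this equals
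$2\pi F(0,0)/k+o(1/k)$, uniformly in $s$. The short chords thus yield the right-hand
side of Eq.~(\ref{eq:shell}).

The remaining terms describe interference between distinct parts of the tangle. There
$|\bd|$ is bounded below. Stationary phase on $S^2$, followed by integration by parts
in $k$, gives $|{\cal K}|/K\le C|\bd|^{-4}$ and
${\cal K}/K=\sum_\pm F_\pm e^{\pm iK|\bd|}+o(1)$, with $F_\pm$ independent of $K$.
By dominated convergence and the Riemann-Lebesgue lemma, these terms vanish in the limit
provided the critical points of $S(s,s')=|\bd|^2/2$ form a null set.
Now the gradient of a smooth function vanishes almost everywhere on its zero set.
Hence, at almost every critical point, all derivatives of $S$ vanish. At such a point,
$\partial_s^2S=1+\gamma''(s)\cdot\bd=0$ forces $\gamma''(s)\ne0$, and likewise
$\gamma''(s')\ne0$. The mixed derivatives give
$\gamma^{(j)}(s)\cdot\gamma^{(l)}(s')=0$ for $j,l=1,2$. We would then have four
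mutually orthogonal nonzero vectors in $\mathbb R^3$. The critical set is therefore
null, and Eq.~(\ref{eq:shell}) follows.

The Helmholtz projections multiply $m$ and $\hat R$ by smooth functions of $\bn$, and
the shell sum of $|\hat R|^2$ is $o(K^{-3})$. Combining
Eqs.~(\ref{eq:averages}), (\ref{eq:rep}) and (\ref{eq:shell}) with $\zeta=1$, we
obtain our first result: {\it if all the zeros of a smooth $\psi$ are regular, then}
\begin{equation}
\lim_{K\to\infty}K^3E_\alpha(K)=A_\alpha,\qquad\alpha=i,c,q. \label{eq:regular}
\end{equation}
For a general $\psi$ the same limits hold for the fields $\zeta u$ and $\zeta\nabla f$,
with $ds$ replaced by $\zeta^2ds$.

%\section*{Degenerate zeros}
Regularity fails at reconnections, for multiply charged vortices and for black solitons.
The nodal lines of a smooth field can even have infinite length. We now remove this
hypothesis for the incompressible spectrum. By homogeneity we may assume that $\psi$
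and its derivatives up to order $48$ have (operator) norm at most $1$. In particular
$f,|\omega|\le1$, and the constants $C$ are absolute up to Eq.~(\ref{eq:general}).

We need a bound on the length of level curves: for all $Z\in\mathbb C$, $0<\beta\le1$
and all balls $B_r$ of radius $r$ in the periodic box,
\begin{equation}
{\rm length}\big(\{\psi=Z,\ |\omega|\ge\beta\}\cap B_r\big)\le Cr\beta^{-1/8}.
\label{eq:length}
\end{equation}
We use Yomdin's method of polynomial approximation \cite{YC}. In a plane
$x_j={\rm const}$, the map $\psi$ has Jacobian $\pm\omega_j$. Consider the points of
this plane where $\psi=Z$ and $|\omega_j|\ge\beta$. At distance $\varrho$ from one of
them, the linear part of $\psi-Z$ has modulus at least $\beta\varrho$ and the remainder
is at most $\varrho^2/2$. The discs of radius $\beta/2$ around these points are thus
disjoint, and on their boundaries $\psi-Z$ has modulus at least $\beta^2/4$ and winding
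number $\pm1$. Tile the plane with at most $C\beta^{-1/8}$ squares of side at most
$\beta^{1/16}$. On the discs centered in a given square, $\psi$ differs from its Taylor
polynomial of degree $47$ at the center of the square by at most
$2^{48}\beta^3/48!<\beta^2/8$. This polynomial therefore takes every value close to $Z$
in each of these discs. Choosing a regular value, B\'ezout's theorem allows at most
$47^2$ discs per square, hence $C\beta^{-1/8}$ points in the plane.
Finally, at each point of a level curve some $j$ satisfies
$|dx_j/ds|=|\omega_j|/|\omega|\ge1/\sqrt3$. Integrating the count (with $\beta/\sqrt3$
in place of $\beta$) over $x_j$ gives Eq.~(\ref{eq:length}).
Summing it over dyadic $\beta$, we find
\begin{equation}
\int_{\Gamma\cap\{|\omega|\le\delta\}}|\omega|\,ds\le C\delta^{7/8}, \label{eq:small}
\end{equation}
so that $A_i$ is always finite.

Away from the zeros, $\nabla\times u=\omega/f$. To estimate this field we set, for $K\ge1$,
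$N_K(g)^2=(2\pi)^{-3}\sum_{K\le|\bk|<2K}|\hat g|^2$, and use
\begin{equation}
N_K(g)\le\min\big(\|g\|,\ \|\nabla g\|/K,\ CK\Theta\big), \label{eq:three}
\end{equation}
where $\Theta$ is the supremum of $r^{-1}\int_{B_r}|g|$ over all balls. The first two
bounds follow from Parseval's theorem. For the third, majorize the indicator of the shell by
$e^{4-|\bk|^2/K^2}$. Then $N_K^2\le C\int|g|\,(P*|g|)$, where $P$ is the heat kernel of
width $1/K$, and we have $P*|g|\le CK^2\Theta$ and $\int|g|\le C\Theta$.

Let $\chi$ be a smooth increasing step, equal to $0$ below $1$ and to $1$ above $2$.
For $\beta\le1$ put
\begin{equation*}
g_\beta=\big[\chi(|\omega|/\beta)-\chi(|\omega|/2\beta)\big]\,\omega/f .
\end{equation*}
The numerator is supported in $\beta\le|\omega|\le4\beta$ and its gradient is bounded by $C$.
Split $g_\beta$ into $g_{\rm out}=\chi(f/\epsilon)g_\beta$ and
$g_{\rm in}=g_\beta-g_{\rm out}$, with $\epsilon=\beta^{1/4}/K$. The coarea formula
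$\int F|\omega|\,d^3x=\int d^2Z\int_{\psi=Z}F\,ds$ and Eq.~(\ref{eq:length}) give
\begin{align*}
\textstyle\int_{B_r}|g_{\rm in}|&\le Cr\epsilon\beta^{-1/8},\\
\|g_{\rm out}\|^2&\le C\beta^{7/8}\ln(2/\epsilon),\\
\|\nabla g_{\rm out}\|^2&\le C\beta^{-9/8}\big[\ln(2/\epsilon)+\beta^2\epsilon^{-2}\big].
\end{align*}
By Eq.~(\ref{eq:three}), the first line yields $N_K(g_{\rm in})\le C\beta^{1/8}$.
The second line for $K\le1/\beta$, and the third for $K\ge1/\beta$, yield
$N_K(g_{\rm out})^2\le C[\beta^{7/8}\ln(2/\beta)+\beta^{3/8}]$.
Thus $N_K(g_\beta)\le C\beta^{1/8}$ uniformly in $K$. The first two lines with $K=1$
also give $\int|g_\beta|\le C\beta^{1/8}$. Set $\zeta=\chi(|\omega|/\delta)$ with
$\delta\le1$. Summing over $\beta=\delta/2,\delta/4,\dots$, we obtain
\begin{equation}
N_K\big((1-\zeta)\,\omega/f\big)\le C\delta^{1/8}\quad\hbox{for all }K\ge1.
\label{eq:uniform}
\end{equation}

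For $\delta=1$ we have $\zeta=0$, so $\omega/f$ is integrable. It follows that
$\nabla\times u=\omega/f$ holds in the sense of distributions. Indeed, the smooth fields
$fu/(f^2+\mu^2)^{1/2}$ converge boundedly to $u$ as $\mu\to0$. Their curls
$\omega(f^2+2\mu^2)/(f^2+\mu^2)^{3/2}$ are dominated by $2|\omega|/f$, and $\omega=0$
almost everywhere on $\{f=0\}$.

We now write $u=\zeta u+(1-\zeta)u$. The first term is covered by the remark after
Eq.~(\ref{eq:regular}). For it, $K^2T_i$ tends to
$\pi c^2\xi^2\int_\Gamma\zeta^2|\omega|\,ds$. The curl of the second term is
$g=(1-\zeta)\omega/f-\nabla\zeta\times u$, and for this term
$K^2T_i\le c^2\xi^2\sum_{j\ge0}4^{-j}N_{2^jK}(g)^2$.
Since $\nabla\zeta\times u\in L^2$, its shell norms tend to zero, and
Eq.~(\ref{eq:uniform}) bounds the upper limit of the sum by $C\delta^{1/4}$.
Apply the triangle inequality to $T_i^{1/2}$ and let $\delta\to0$. This gives our
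second result: {\it for every smooth periodic $\psi$,}
\begin{equation}
\lim_{K\to\infty}K^2T_i(K)=\frac{A_i}{2}
=\pi c^2\xi^2\int_\Gamma|\omega|\,ds<\infty. \label{eq:general}
\end{equation}

The choice $\delta=1$ also gives $K^2T_i(K)\le Cc^2\xi^2\|\psi\|^2_{C^{48}}$ for all
$K\ge1$ (the order $48$ is not optimized). The incompressible part of $\sqrt\rho\,v$ is
thus bounded in the Besov space $B^1_{2,\infty}$, which Eq.~(\ref{eq:general}) shows to
be sharp. This is half a derivative more than is possible for the full field \cite{HSW}.
In addition, $A_i$ is continuous in time, even through changes of topology:
$\int_\Gamma\zeta^2|\omega|\,ds$ is continuous by the implicit function theorem, and
it converges locally uniformly in time as $\delta\to0$ by Eq.~(\ref{eq:small}).

%\section*{Kelvin waves}
By Eq.~(\ref{eq:general}), the incompressible $k^{-3}$ tail is present exactly when
$\psi$ has a regular zero. The curvature, torsion and relative position of the lines do
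not appear in its amplitude. If the cores are circular with a common slope $a$, a tangle
of length $L$ has $A_i=2\pi c^2\xi^2a^2L$ whatever waves it carries, which extends the
$a^2$ law of \cite{BA}. Kelvin waves can change the prefactor, by lengthening the lines
or deforming the cores, but they cannot change the exponent. Our limits are taken at
fixed $\psi$, and we give no rate of convergence. They do not determine the spectrum in
the range $k\lesssim\xi^{-1}$, where the cascades are expected \cite{KB,LN}.

%\section*{Compressible Energy}
Equation (\ref{eq:regular}) also shows that a compressible $k^{-3}$ tail, such as that
of \cite{Vahala}, is no evidence of a cascade. Its amplitude $A_c$ is positive unless
every core is exactly circular. For instance, $\psi=2\sin x+i\sin y$ has four straight
vortices and $A_c/A_i=9/32$. The relation $A_q=A_i+3A_c$ offers a test of the core
interpretation with no adjustable parameter. Its weights already occur in \cite{HSW},
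whose polarization identity in $H^\sigma$ involves a moment of
$E_i+(2\sigma-1)E_c+(3-2\sigma)E_q$. At $\sigma=2$ this is the combination whose tail
cancels. What Eq.~(\ref{eq:regular}) adds is the existence and the value of each
amplitude, shell by shell.

For random waves the ratios of the mean amplitudes are universal. Let $\psi$ be a
constant plus finitely many independent circular Gaussian modes, whose variances have
the symmetry of the cube. At each point, the six components of $\nabla\psi_1$ and
$\nabla\psi_2$ are independent of each other and of $\psi$, with a common variance
$V>0$. The zeros are almost surely regular, and by the Kac-Rice formula the mean of
$\int_\Gamma F(\nabla\psi)\,ds/|\omega|$ is the mean of $F$, times the volume, times the
probability density of $\psi$ at $0$ \cite{AW,BD00}. The means of $|\omega|^2$ and
$|\nabla\psi\cdot\nabla\psi|^2/8$ are $6V^2$ and $3V^2$. The means of $A_i$, $A_c$ and
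$A_q$ are therefore in the ratios $2:1:5$, whatever the wave spectrum.

%\section*{Reconnections}
We finally consider a generic topological event \cite{NW,BD07}, defined as follows.
At time $t_*$ a single zero $\bx_*$ is not regular. There, after a constant change of
phase, $|\nabla\psi_1|=a_*>0$, $\nabla\psi_2=0$ and $\partial_t\psi_2\ne0$. The Hessian
of $\psi_2$ restricted to the surface $\psi_1=0$ has determinant $D\ne0$ in an
orthonormal frame. The event is a reconnection if $D<0$, and the birth or collapse of
a ring if $D>0$.

The Morse lemma, with $\psi_1$ and $t$ as parameters, provides local coordinates
$(\psi_1,X_1,X_2)$ in which $\psi_2-p(\psi_1,t)$ equals $|D|^{1/2}X_1X_2$ for $D<0$, and
$\pm D^{1/2}(X_1^2+X_2^2)/2$ for $D>0$. At the event the smooth function $p$ satisfies
$p=\partial_{\psi_1}p=0$ and $\partial_tp\ne0$, and the volume element is
$d\psi_1dX_1dX_2/a_*$. For small $Z=Z_1+iZ_2$, put $\tau=Z_2-p(Z_1,t)$ and
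\begin{equation*}
[F]_Z=\int_{\psi=Z}F\,\frac{ds}{|\omega|}=\int F\,\delta^{(2)}(\psi-Z)\,d^3x .
\end{equation*}
If $D<0$, integration over $X_2$ leaves the measure $|D|^{-1/2}dX_1/|X_1|$ on a range
$|\tau|\lesssim|X_1|\lesssim1$. Against it, $|X_1|+|X_2|$ has a bounded integral.
The regular zeros outside the chart contribute $O(1)$. Hence, for smooth $F$,
\begin{equation}
[F]_Z=\frac{2F(\bx_*)+O(|Z|+|t-t_*|)}{a_*|D|^{1/2}}\,\ln\frac1{|\tau|}+O(1).
\label{eq:level}
\end{equation}
If $D>0$, the chart contributes nothing for one sign of $\tau$ and
$2\pi F(\bx_*)/(a_*D^{1/2})+o(1)$ for the other, while the rest is continuous.
Take $Z=0$, so that $\tau$ is asymptotically proportional to $t-t_*$, and
$F=|\nabla\psi\cdot\nabla\psi|^2$, so that $F(\bx_*)=a_*^4$. Near a reconnection we find
\begin{equation}
A_c(t)=B\ln\frac1{|t-t_*|}+O(1),\quad B=\frac{\pi c^2\xi^2a_*^3}{2|D|^{1/2}}.
\label{eq:time}
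\end{equation}
When a ring appears or disappears, $A_c$ instead jumps by $\pi B$, although the length
of the ring tends to zero.

It remains to compute the spectra at the instant of reconnection, where $A_c=\infty$.
Write either field of Eq.~(\ref{eq:fields}) as $w=W(\psi,\nabla\psi)$. Let $\phi$ be a
real radial function whose transform is smooth and supported in an annulus, and let
$\phi_K(\bx)=K^3\phi(K\bx)$. Define
\begin{equation*}
\Phi(Z,\bx)=\int\phi(\by)\,W\big(Z-\by\cdot\nabla\psi(\bx),\nabla\psi(\bx)\big)\,d^3y .
\end{equation*}
The moments of $\phi$ vanish, so Taylor's formula gives $|\Phi|\le C(1+|Z|)^{-2}$.
At $\bx'=\bx-\by/K$, replacing $\psi$ by its linearization about $\bx$ changes
$\nabla\psi$ by at most $C|\by|/K$. It changes $\psi/f$ by at most
\begin{equation*}
C\min\Big(1,\frac{|\by|^2}{K^2f(\bx')}\Big)\le\frac{C|\by|}{Kf(\bx')^{1/2}} .
\end{equation*}
Since $1/f$ is integrable by Eq.~(\ref{eq:level}), Minkowski's inequality shows that
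$\phi_K*w$ and $\Phi(K\psi(\bx),\bx)$ differ by $O(1/K)$ in $L^2$.
By the coarea formula, with $r_0$ small and fixed, the squared norm of the latter is
\begin{equation*}
K^{-2}\int_{|Z|\le r_0K}\big[\,|\Phi(Z,\cdot)|^2\big]_{Z/K}\,d^2Z+O(K^{-4}).
\end{equation*}
At the level $Z/K$ we have $K\tau=Z_2-Kp(Z_1/K,t_*)\to Z_2$. For $Z_2\ne0$ the bounded
function $\Phi(Z,\cdot)$ is continuous at $\bx_*$. Bracketing its squared modulus between
smooth functions in Eq.~(\ref{eq:level}), we see that the integrand divided by $\ln K$ tends
to $2|\Phi(Z,\bx_*)|^2/(a_*|D|^{1/2})$. This ratio is at most
$C(1+|Z|)^{-4}(1+\ln_+|K\tau|^{-1})$. At fixed $Z_1$, $K\tau$ is a translate of $Z_2$, so
the last factor is bounded in $L^2$ of the finite measure $(1+|Z|)^{-4}d^2Z$.
Uniform integrability then allows us to take the limit under the integral.

At $\bx_*$ the field $W$ is $e_1\nabla\psi_1$ for $w=\nabla f$, and $-e_2\nabla\psi_1$
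for $w=u$. The transform of $e_j=Z_j/|Z|$ is $-2\pi i\lambda_j/|\lambda|^3$, so that
\begin{equation*}
\int|\Phi(Z,\bx_*)|^2d^2Z
=a_*^2\int|\hat\phi(a_*|\lambda_1|)|^2\frac{\lambda_j^2}{|\lambda|^6}\,d^2\lambda .
\end{equation*}
The integral of $\lambda_j^2/|\lambda|^6$ over $\lambda_2$ is $3\pi/(8|\lambda_1|^3)$ for
$j=1$ and $\pi/(8|\lambda_1|^3)$ for $j=2$. Collecting the factors,
\begin{equation*}
c^2\xi^2\|\phi_K*u\|^2=\frac{\ln K}{K^2}
\Big[B\int_0^\infty|\hat\phi(k)|^2\frac{dk}{k^3}+o(1)\Big],
\end{equation*}
and the same holds for $\nabla f$ with $3B$ in place of $B$. We bracket the indicator of
$1\le k<2$ between such functions $|\hat\phi|^2$ and sum over octaves. By
Eq.~(\ref{eq:general}), the incompressible part of $u$ contributes only $O(K^{-2})$.
This gives our third result: {\it at the instant of a generic reconnection,}
\begin{equation}
\lim_{K\to\infty}\frac{K^2T_c(K)}{\ln K}=\frac B2,\quad
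\lim_{K\to\infty}\frac{K^2T_q(K)}{\ln K}=\frac{3B}2. \label{eq:instant}
\end{equation}
In the cumulative sense, a reconnection thus produces the spectra
$E_c\simeq Bk^{-3}\ln k$ and $E_q\simeq3Bk^{-3}\ln k$, while the incompressible
spectrum keeps its $k^{-3}$ form with a continuous amplitude.

\end{document}
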